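\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ap}{\mathfrak{a}^+}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\dist}{dist}

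\begin{document}

\title{Large deviations and joint spectrum of reducible matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove a large deviation principle for random matrix products which needs no irreducibility or other algebraic hypothesis. If a probability measure on $\GL_d(\C)$ has exponential moments of all orders, then the principle holds for the norm of the random product, and more generally for every continuous Schur-convex function of its normalised Cartan vector, jointly with the determinant. We also settle the problem of Breuillard and Sert on the existence of the joint spectrum of an arbitrary compact set of invertible matrices. The joint spectrum always exists in dimensions $1$ and $2$. In every higher dimension there are four triangular matrices which have no joint spectrum and whose Cartan vectors satisfy no large deviation principle.
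\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results} \label{sec:intro}

\subsection{Background}

A \emph{random matrix product} is a sequence $Y_n=X_1\cdots X_n$, where $X_1,X_2,\ldots$ are independent random elements of $\GL_d(\C)$ with a common law $\mu$. Real matrices are included as a special case. We write $\|\cdot\|$ for the Hermitian operator norm and $\sigma_1(g)\ge\cdots\ge\sigma_d(g)$ for the singular values of $g$. The \emph{Cartan vector} of $g\in\GL_d(\C)$ is
\[
  \kappa(g)=(\log\sigma_1(g),\ldots,\log\sigma_d(g))\in\ap=\{x\in\R^d\colon x_1\ge\cdots\ge x_d\}.
\]
Real vectors are measured in the maximum norm $|\cdot|$, and we set
\[
  \ell(g)=|\kappa(g)|=\log\max\{\|g\|,\|g^{-1}\|\}.
\]

A sequence $(Z_n)$ of random vectors satisfies a \emph{large deviation principle} with a lower semicontinuous \emph{rate function} $I$, taking values in $[0,\infty]$, if
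\begin{align}
  \liminf_{n\to\infty}\frac1n\log\PP(Z_n\in O)&\ge-\inf_{O}I, \label{eq:lower}\\
  \limsup_{n\to\infty}\frac1n\log\PP(Z_n\in Z)&\le-\inf_{Z}I \label{eq:upper}
\end{align}
for all open sets $O$ and all closed sets $Z$. The rate function is \emph{good} if the sets $\{I\le a\}$ are compact for all $a<\infty$.

For $d=1$, the large deviation principle for $\frac1n\log\|Y_n\|$ is Cram\'er's theorem. For $d\ge2$, the law of large numbers of Furstenberg and Kesten \cite{FK} holds with no algebraic assumption on $\mu$, but the theory of large deviations has depended on such assumptions. Exponential bounds were proved by Le Page \cite{LePage} for strongly irreducible and proximal measures; see \cite{BQ,DK,BarrientosMalicet} for extensions and \cite{XGL} for precise asymptotics. The full principle is due to Sert. He proved it for $\frac1n\kappa(Y_n)$ when the support of $\mu$ generates a Zariski dense subsemigroup of a connected reductive group, and deduced it for $\frac1n\log\|Y_n\|$ when the support is \emph{completely reducible}, that is, block diagonalisable with irreducible blocks; see \cite[Theorem 1.3, Corollary 1.6, and \S 3]{Sert}. Corso \cite{Corso} has recently treated the norm for countably supported measures on matrices which need not be invertible, assuming irreducibility.

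The same hypothesis appears in the deterministic form of the question. For a nonempty compact set $S\subset\GL_d(\C)$, let $S^n$ be the set of products of $n$ elements of $S$. If the sets $\frac1n\kappa(S^n)$ converge in the Hausdorff metric, then their limit is the \emph{joint spectrum} of $S$. Breuillard and Sert \cite{BS} introduced this notion and proved that the limit exists under irreducibility, under Zariski density in a connected reductive group, and under a domination condition. In \cite[\S 1]{BS} they raise the problem of removing complete reducibility. They also suggest that their convergence theorem is likely to remain true for matrices which are not invertible.

In this article, we remove complete reducibility from both questions. One cannot do this by triangularising and discarding the off-diagonal blocks, as one does for the Lyapunov exponents or for the singular value pressure \cite[Theorem 4.1]{KM}. For instance, if
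\[
  A=\begin{pmatrix}2&1\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1/2&1\\0&1\end{pmatrix},
\]
then $\frac1{2n}\kappa(A^nB^n)\to(\frac12,-\frac12)\log2$, whereas every product of the diagonal parts of $A$ and $B$ has a singular value equal to $1$. A discrepancy of this kind was already observed in \cite{BS}.

\subsection{Large deviations}

We assume that $\mu$ has exponential moments of all orders:
\begin{equation}\label{eq:moment}
  \int e^{t\ell(g)}\dd\mu(g)<\infty\qquad\text{for all }t>0.
\end{equation}
Every compactly supported measure has this property. For $x\in\R^d$ put $\omega_k(x)=x_1+\cdots+x_k$. The \emph{majorisation order} on $\ap$ is defined by
\[
  x\preceq y\quad\Longleftrightarrow\quad\omega_k(x)\le\omega_k(y)\text{ for all }k<d\text{ and }\omega_d(x)=\omega_d(y).
\]
A set $Z\subseteq\ap$ is \emph{increasing} if $x\in Z$ and $x\preceq y$ imply $y\in Z$, and \emph{decreasing} sets are defined symmetrically. A function $f\colon\ap\to\R$ is \emph{Schur-convex} if $x\preceq y$ implies $f(x)\le f(y)$. For such a function we write
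\[
  \Phi_f(x)=(f(x),\omega_d(x))\in\R^2.
\]
The second coordinate of $\Phi_f(\frac1n\kappa(Y_n))$ is $\frac1n\log|\det Y_n|$. Our first result makes no assumption on the support of $\mu$.

\begin{theorem}\label{th:ldp}
  Let $\mu$ be a Borel probability measure on $\GL_d(\C)$ which satisfies \eqref{eq:moment}, and let $Z_n=\frac1n\kappa(Y_n)$. There is a good rate function $I\colon\R^d\to[0,\infty]$, infinite outside $\ap$, with these four properties:
  \begin{enumerate}[(i)]
  \item\label{it:ldp1} The lower bound \eqref{eq:lower} holds for every open set $O\subseteq\R^d$.
  \item\label{it:ldp2} The upper bound \eqref{eq:upper} holds for every closed set $Z\subseteq\ap$ which is increasing or decreasing.
  \item\label{it:ldp3} For every continuous Schur-convex $f$, the sequence $\Phi_f(Z_n)$ satisfies a large deviation principle with the good rate function $y\mapsto\inf\{I(x)\colon\Phi_f(x)=y\}$. In particular, $\frac1n\log\|Y_n\|$ satisfies a large deviation principle with a good rate function.
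  \item\label{it:ldp4} If $d\le2$, then $Z_n$ satisfies a large deviation principle with the rate function $I$.
  \end{enumerate}
\end{theorem}

A variational formula for $I$ is given in \eqref{eq:I-def}. Clause \eqref{it:ldp3} applies to $f(x)=\sum_kc_kx_k$ whenever $c_1\ge\cdots\ge c_d$. It therefore covers the norms of all exterior powers, the condition number $\|Y_n\|\|Y_n^{-1}\|$, and the singular value function used in the dimension theory of self-affine sets.

In the completely reducible case, Sert needs only one finite exponential moment. The next proposition shows that, in general, no single moment can replace \eqref{eq:moment}. The obstruction is a heavy off-diagonal entry, as in \cite[Proposition 1.3]{KM}.

\begin{proposition}\label{pr:moment}
  For every $t>0$ there is a probability measure $\mu$ on $\GL_2(\R)$ such that $\int e^{t\ell(g)}\dd\mu(g)<\infty$ and $\frac1n\log\|Y_n\|$ satisfies no large deviation principle.
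\end{proposition}

\subsection{Joint spectrum}

Our second result describes the part of the joint spectrum which exists for every compact set. We call $x$ an \emph{accumulation point} of the sets $\frac1n\kappa(S^n)$ if $\liminf_{n\to\infty}\dist(x,\frac1n\kappa(S^n))=0$.

\begin{theorem}\label{th:spectrum}
  For every nonempty compact set $S\subset\GL_d(\C)$ there is a nonempty compact set $J\subset\ap$ with these four properties:
  \begin{enumerate}[(i)]
  \item\label{it:sp1} We have $\max_{x\in J}\dist(x,\frac1n\kappa(S^n))\to0$ as $n\to\infty$.
  \item\label{it:sp2} For every accumulation point $x$ of $\frac1n\kappa(S^n)$ there are $x^-,x^+\in J$ such that $x^-\preceq x\preceq x^+$.
  \item\label{it:sp3} For every continuous Schur-convex $f$, the sets $\Phi_f(\frac1n\kappa(S^n))$ converge to $\Phi_f(J)$ in the Hausdorff metric.
  \item\label{it:sp4} If $d\le2$, then the joint spectrum of $S$ exists and is equal to $J$.
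  \end{enumerate}
\end{theorem}

The restriction $d\le2$ is sharp in both theorems. Our third result shows this, and answers both questions of Breuillard and Sert in the negative.

\begin{theorem}\label{th:counter}
  For every $d\ge3$ there is a set $S\subset\GL_d(\R)$ of four upper triangular matrices with these three properties:
  \begin{enumerate}[(i)]
  \item\label{it:co1} The sets $\frac1n\kappa(S^n)$ do not converge in the Hausdorff metric.
  \item\label{it:co2} If $\mu$ is any probability measure with support $S$, then $\frac1n\kappa(Y_n)$ satisfies no large deviation principle.
  \item\label{it:co3} Adding finitely many matrices of rank one to $S$ gives a set $T$ which acts irreducibly on $\C^d$ and for which the sets $\{(\sigma_1(g)^{1/n},\ldots,\sigma_d(g)^{1/n})\colon g\in T^n\}$ do not converge in the Hausdorff metric.
  \end{enumerate}
\end{theorem}

One entry of one of the four matrices is chosen by a Baire category argument. We do not know whether there is an example with algebraic entries.

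\subsection{Method}

The proofs of Theorems \ref{th:ldp} and \ref{th:spectrum} start from the technique which K\"aenm\"aki and Morris \cite[Theorem 5.1 and Proposition 6.2]{KM} used to study countably generated self-affine sets. For a completely reducible family, they write the singular value function, up to a constant, as the maximum of finitely many quasi-multiplicative potentials. Because the components of the Zariski closure are irreducible varieties, one finite set of connecting words prevents cancellation in several representations at the same time. Their argument develops those of Feng \cite{Feng} and of Bochi and Morris \cite{BM}, and related finite sets appear in \cite{AMS,Quint}.

We extend this technique to families which are not completely reducible. A long product can then pass from one irreducible block to another, so the maximum over potentials becomes a maximum over certain \emph{chains} of potentials. The new algebraic ingredient is Proposition \ref{pr:chain}, which shows that each chain can be realised without cancellation, however large the off-diagonal parts of the factors are. As a result, we know the Cartan vector of a product with generic connecting words, and we can place the Cartan vector of an arbitrary product between two such vectors in the majorisation order. Chains are analogous to the sequences of communicating classes in a reducible Markov chain; compare \cite{Dinwoodie}. The formula \eqref{eq:I-def} resembles the one in Mogulskii's theorem \cite[\S 5.1]{DZ}. The subadditivity argument in Proposition \ref{pr:cramer} is the classical one of Lanford and Ruelle, used with connecting words as in \cite{Sert,BMSS,Corso}.

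Section \ref{sec:prelim} collects preliminary facts, and Section \ref{sec:examples} proves Proposition \ref{pr:moment} and Theorem \ref{th:counter}. In Section \ref{sec:conditional}, we state the algebraic result on chains and derive Theorems \ref{th:ldp} and \ref{th:spectrum} from it. That result is proved in Section \ref{sec:algebra}.

\section{Preliminaries on large deviations and majorisation} \label{sec:prelim}

The map $\omega=(\omega_1,\ldots,\omega_d)$ is a linear automorphism of $\R^d$. For a matrix $g$ we abbreviate $\omega_k(\kappa(g))$ to $\omega_k(g)$, so that $\omega_k(g)=\log\|g^{\wedge k}\|$. Submultiplicativity of the norm gives
\begin{equation}\label{eq:omega-lip}
  \ell(gh)\le\ell(g)+\ell(h)\qquad\text{and}\qquad|\omega_k(gh)-\omega_k(g)|\le d\,\ell(h).
\end{equation}

A sequence $(Z_n)$ of random vectors in $\R^p$ is \emph{exponentially tight} if
\[
  \lim_{r\to\infty}\limsup_{n\to\infty}\frac1n\log\PP(|Z_n|>r)=-\infty.
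\]
Its \emph{local rates} are
\begin{align*}
  R^-(x)&=-\lim_{\eps\downarrow0}\limsup_{n\to\infty}\frac1n\log\PP(|Z_n-x|<\eps),\\
  R^+(x)&=-\lim_{\eps\downarrow0}\liminf_{n\to\infty}\frac1n\log\PP(|Z_n-x|<\eps).
\end{align*}
The Legendre transform of a function $\Lambda$ on $\R^p$ is $\Lambda^*(x)=\sup_t(\langle t,x\rangle-\Lambda(t))$. We will use the following standard facts.

\begin{lemma}\label{le:standard}
  Let $(Z_n)$ be an exponentially tight sequence of random vectors in $\R^p$.
  \begin{enumerate}[(i)]
  \item\label{it:st1} The bound \eqref{eq:upper} holds with $R^-$ in place of $I$ for all closed sets. If $R^-=R^+$, then $(Z_n)$ satisfies a large deviation principle with this rate function.
  \item\label{it:st2} A rate function for which \eqref{eq:lower} holds for all open sets is good.
  \item\label{it:st3} If $\limsup_n\frac1n\log\EE e^{n\langle t,Z_n\rangle}\le\Lambda(t)$ for all $t$, then \eqref{eq:upper} holds with $\Lambda^*$ in place of $I$ for all closed sets.
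  \item\label{it:st4} If $\limsup_n\frac1n\log\EE e^{n\langle t,Z_n\rangle}<\infty$ for all $t$ and $(Z_n)$ satisfies a large deviation principle with a convex good rate function, then this upper limit is a limit and the rate function is its Legendre transform.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first claim of \eqref{it:st1} follows for compact sets by taking a finite cover by small balls, and then for closed sets by exponential tightness. For the other claims, see \cite[Lemma 1.2.18 and Theorems 4.1.11, 4.5.3, and 4.5.10]{DZ}.
\end{proof}

Write $W_n=\ell(X_1)+\cdots+\ell(X_n)$, so that $\ell(Y_n)\le W_n$. The moment condition makes short blocks of a product negligible.

\begin{lemma}\label{le:short}
  If $\mu$ satisfies \eqref{eq:moment}, then $(W_n/n)$ is exponentially tight and, for every $\delta>0$,
  \[
    \lim_{m\to\infty}\limsup_{n\to\infty}\frac1n\log\PP(W_{\lceil n/m\rceil}>\delta n)=-\infty.
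  \]
\end{lemma}

\begin{proof}
  Let $M(t)$ be the integral in \eqref{eq:moment}. Markov's inequality gives $\PP(W_q>r)\le e^{-tr}M(t)^q$, and the first claim follows. It also shows that the upper limit in the second claim is at most $-t\delta+\frac1m\log M(t)$. Let $m\to\infty$ and then $t\to\infty$.
\end{proof}

Let $x\in\R^d$, $A\subseteq\R^d$, and $\delta\ge0$. We say that $A$ \emph{$\delta$-brackets} $x$ if there are a compact connected set $K\subseteq A$ and points $x^-,x^+\in K$ such that
\[
  \omega_k(x^-)-\delta\le\omega_k(x)\le\omega_k(x^+)+\delta\qquad\text{and}\qquad|\omega_d(y)-\omega_d(x)|\le\delta
\]
for all $k\in\{1,\ldots,d\}$ and all $y\in K$. When $\delta=0$, we say that $A$ \emph{brackets} $x$.

\begin{lemma}\label{le:bracket}
  Let $x\in\ap$.
  \begin{enumerate}[(i)]
  \item\label{it:br1} If $A_1\supseteq A_2\supseteq\cdots$ are compact, $A_j$ $\delta_j$-brackets $x$, and $\delta_j\to0$, then $\bigcap_jA_j$ brackets $x$.
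  \item\label{it:br2} If $A\subseteq\ap$ brackets $x$, then $x^-\preceq x\preceq x^+$ for some $x^\pm\in A$, and $\Phi_f(x)\in\Phi_f(A)$ for every continuous Schur-convex $f$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For \eqref{it:br1}, pass to a subsequence along which the sets $K_j\subseteq A_1$ converge in the Hausdorff metric and the points $x_j^\pm$ converge. The limit set is compact and connected, lies in every $A_j$, and has the required properties. In \eqref{it:br2}, the first claim is immediate and gives $f(x^-)\le f(x)\le f(x^+)$. Hence $f$ takes the value $f(x)$ on the connected set $K$, on which $\omega_d$ is identically $\omega_d(x)$.
\end{proof}

\section{Construction of the counterexamples} \label{sec:examples}

If $(Z_n)$ satisfies a large deviation principle and a compact set $Z$ lies in an open set $O$, then
\begin{equation}\label{eq:necessary}
  \limsup_{n\to\infty}\frac1n\log\PP(Z_n\in Z)\le\liminf_{n\to\infty}\frac1n\log\PP(Z_n\in O).
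\end{equation}
Both of our examples violate this inequality.

\begin{proof}[Proof of Proposition \ref{pr:moment}]
  For $j\ge1$ let $r_j=(j+1)!$ and $p_j=e^{-(t+1)r_j}$. Let $\xi_1,\xi_2,\ldots$ be independent, each equal to $e^{r_j}$ with probability $p_j$ and to $0$ with the remaining probability, and let
  \[
    X_i=\begin{pmatrix}1&\xi_i\\0&1\end{pmatrix}.
  \]
  Since $e^{\ell(X_i)}\le1+\xi_i$, the moment of order $t$ is finite. Writing $\xi_n^*=\max_{i\le n}\xi_i$, we have
  \[
    \xi_n^*\le\|Y_n\|\le1+n\xi_n^*\qquad\text{and}\qquad\PP(\xi_n^*>e^{r_j})\le2np_{j+1}.
  \]
  Let $j$ be large. If $n=r_j$, then
  \[
    \PP(\tfrac1n\log\|Y_n\|\in[1,2])\ge\PP(\xi_n^*=e^{r_j})\ge p_j-2np_{j+1}\ge\tfrac12e^{-(t+1)n}.
  \]
  If $n=4r_j$, then $\PP(\frac1n\log\|Y_n\|>\frac12)\le2np_{j+1}\le2ne^{-(j+2)n/4}$. Thus \eqref{eq:necessary} fails for $Z=[1,2]$ and $O=(\frac12,\infty)$.
\end{proof}

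We turn to Theorem \ref{th:counter}. For $\theta\in[1,2]$, let $S_\theta$ consist of the matrices
\begin{align*}
  A_1&=\begin{pmatrix}2&0&0\\0&2&0\\0&0&1\end{pmatrix}, &
  A_2&=\begin{pmatrix}1/2&0&0\\0&1/4&0\\0&0&1\end{pmatrix},\\
  A_3&=\begin{pmatrix}1&0&1\\0&1&1\\0&0&1\end{pmatrix}, &
  A_4&=\begin{pmatrix}1&0&1\\0&1&-\theta\\0&0&1\end{pmatrix}.
\end{align*}
Given a word $\iii=i_1\cdots i_n\in\{1,2,3,4\}^n$, let $\alpha_j$ and $\beta_j$ count the letters $1$ and $2$, respectively, among $i_1,\ldots,i_j$. Put $a_j=\alpha_j-\beta_j$ and $b_j=\alpha_j-2\beta_j$. Then
\begin{equation}\label{eq:product}
  A_\iii=A_{i_1}\cdots A_{i_n}=\begin{pmatrix}2^{a_n}&0&z_\iii\\0&2^{b_n}&P_\iii-\theta Q_\iii\\0&0&1\end{pmatrix},
\end{equation}
where the numbers
\[
  z_\iii=\sum_{j\colon i_j\in\{3,4\}}2^{a_j},\qquad P_\iii=\sum_{j\colon i_j=3}2^{b_j},\qquad Q_\iii=\sum_{j\colon i_j=4}2^{b_j}
\]
do not depend on $\theta$. Define
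\[
  x^*=(\tfrac12,-\tfrac12,-\tfrac12)\log2\qquad\text{and}\qquad D_n(\theta)=\dist(x^*,\tfrac1n\kappa(S_\theta^n)).
\]
Each $D_n$ is continuous. The next lemma shows that only a few words can come near $x^*$, and that they do so only if $P_\iii/Q_\iii$ is an exceptionally good approximation to $\theta$.

\begin{lemma}\label{le:rare}
  Let $\eps=10^{-3}$. The Lebesgue measure of $\{\theta\in[1,2]\colon D_n(\theta)\le\eps\log2\}$ tends to zero as $n\to\infty$.
\end{lemma}

\begin{proof}
  Let $n$ be larger than a suitable absolute constant, and suppose that $\iii$ has length $n$ and $|\frac1n\kappa(A_\iii)-x^*|\le\eps\log2$. Considering the norm, the norm of the inverse, and the determinant, we get
  \begin{equation}\label{eq:three}
    \|A_\iii\|\ge2^{(\frac12-\eps)n},\qquad\|A_\iii^{-1}\|\le2^{(\frac12+\eps)n},\qquad|2\alpha_n-3\beta_n+\tfrac n2|\le3\eps n.
  \end{equation}
  The identities $5\alpha_n=3(\alpha_n+\beta_n)+(2\alpha_n-3\beta_n)$ and $3a_n=\alpha_n+(2\alpha_n-3\beta_n)$, together with $\alpha_n+\beta_n\le n$, give
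  \[
    \alpha_n\le(\tfrac12+\eps)n\qquad\text{and}\qquad b_n\le a_n\le2\eps n.
  \]
  As $b_j\le a_j$ for all $j$, we have $|P_\iii-\theta Q_\iii|\le2z_\iii$, and so $\|A_\iii\|\le2^{2\eps n}+3z_\iii$. The first inequality in \eqref{eq:three} now provides a position $k$ with $i_k\in\{3,4\}$ and $a_k\ge(\frac12-2\eps)n$. It follows that
  \[
    \alpha_k\ge(\tfrac12-2\eps)n,\qquad\beta_k=\alpha_k-a_k\le3\eps n,\qquad b_k=a_k-\beta_k\ge(\tfrac12-5\eps)n.
  \]
  By the third inequality in \eqref{eq:three}, we have $3\beta_n\ge2\alpha_k+\frac n2-3\eps n$, so that $\beta_n\ge(\frac12-3\eps)n$. Therefore $\alpha_k+(\beta_n-\beta_k)\ge(1-8\eps)n$. This means that $\iii$ differs from the word $1^k2^{n-k}$ in at most $8\eps n$ places. The number of words which have this property for some $k$ is at most
  \[
    n\sum_{j\le8\eps n}\binom nj3^j\le n\,32^{8\eps n}\Bigl(1+\frac3{32}\Bigr)^n\le n2^{n/5}.
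  \]

  Next, $b_n=\alpha_n-2\beta_n\le(-\frac12+7\eps)n$. One entry of $A_\iii^{-1}$ is $-2^{-b_n}(P_\iii-\theta Q_\iii)$, so the second inequality in \eqref{eq:three} gives $|P_\iii-\theta Q_\iii|\le2^{8\eps n}$. Hence
  \[
    2^{(\frac12-5\eps)n}\le2^{b_k}\le P_\iii+Q_\iii\le3Q_\iii+2^{8\eps n},
  \]
  which implies $Q_\iii\ge\frac142^{(\frac12-5\eps)n}$ and $|\theta-P_\iii/Q_\iii|\le4\cdot2^{-(\frac12-13\eps)n}$. The set in the statement is thus covered by at most $n2^{n/5}$ intervals of length $8\cdot2^{-(\frac12-13\eps)n}$. Their total length tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
  Let $\eta=10^{-3}\log2$. For $N\ge1$, consider the relatively open sets
  \begin{align*}
    U_N&=\{\theta\in[1,2]\colon D_n(\theta)>\eta\text{ for some }n\ge N\},\\
    V_N&=\{\theta\in[1,2]\colon D_n(\theta)<1/N\text{ for some }n\ge N\}.
  \end{align*}
  By Lemma \ref{le:rare}, each $U_N$ has full measure and is therefore dense. Suppose that $\theta=p/q$ for positive integers $p$ and $q$, and let $\iii=1^k3^p4^q2^k$. In \eqref{eq:product} we then have $a_n=0$, $b_n=-k$, $z_\iii=(p+q)2^k$, and $P_\iii-\theta Q_\iii=0$. The singular values of $A_\iii$ are $\tau$, $2^{-k}$, and $1/\tau$, where $z_\iii\le\tau\le z_\iii+1$. Hence $D_{2k+p+q}(\theta)\to0$ as $k\to\infty$, and each $V_N$ is dense as well. By Baire's theorem, we may fix $\theta\in\bigcap_N(U_N\cap V_N)$. It satisfies
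  \begin{equation}\label{eq:oscillate}
    \liminf_{n\to\infty}D_n(\theta)=0\qquad\text{and}\qquad D_n(\theta)>\eta\text{ for infinitely many }n.
  \end{equation}

  Let $S=\{A\oplus\frac18\Id_{d-3}\colon A\in S_\theta\}$. Since $\|A^{-1}\|\le4$ for all $A\in S_\theta$, the extra block merely appends $d-3$ coordinates equal to $-\log8$ to each normalised Cartan vector. We append the same coordinates to $x^*$. Then $\dist(x^*,\frac1n\kappa(S^n))=D_n(\theta)$, and \eqref{it:co1} follows from \eqref{eq:oscillate}.

  If $\mu$ has support $S$ and smallest atom $p_0$, then $Y_n$ takes each value in $S^n$ with probability at least $p_0^n$. Let $Z$ be the closed ball of radius $\eta/2$ and $O$ the open ball of radius $\eta$ about $x^*$. By \eqref{eq:oscillate}, the left side of \eqref{eq:necessary} is at least $\log p_0$ and the right side is $-\infty$. This proves \eqref{it:co2}.

  Finally, let $T$ consist of $S$ and the $d^2$ matrix units, so that $T$ acts irreducibly. Every element of $T^n\setminus S^n$ has $\sigma_2=0$. Hence a small neighbourhood of $(e^{x_1^*},\ldots,e^{x_d^*})$ can only be reached by elements of $S^n$, and \eqref{it:co3} also follows from \eqref{eq:oscillate}.
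\end{proof}

\section{Conditional proofs of the main theorems} \label{sec:conditional}

From now on, $S$ is the support of $\mu$, $\Gamma=\bigcup_{n\ge1}S^n$, and $G$ is the Zariski closure of $\Gamma$ in $\GL_d(\C)$. The semigroup $G$ is a group, because for $g\in G$ the Zariski closed sets $G\supseteq gG\supseteq g^2G\supseteq\cdots$ must stabilise. Its identity component $G^0$ is a normal subgroup of finite index and an irreducible variety; see \cite[\S 7.3]{Humphreys}. The cosets of $G^0$ are open and closed in $G$, both in the Zariski topology and in the usual one. Topological terms refer to the usual topology unless we say otherwise.

Suppose that we are given disjoint nonempty finite sets $\I_1,\ldots,\I_d$ with union $\I$. A \emph{system of chains} is a choice, for each $k$, of a set $\cC_k$ of nonempty words over $\I_k$ which contains all words of length one, is closed under passing to nonempty subsequences, and is closed under replacing a letter $i$ by $ii$. A \emph{profile} of length $m$ is a tuple $u=(u_1,\ldots,u_m)$ of vectors in $\R^\I$. We define
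\begin{equation}\label{eq:Omega}
  \Omega_k(u)=\frac1m\max_{i_1\cdots i_m\in\cC_k}\sum_{r=1}^mu_r(i_r)\qquad\text{and}\qquad\Omega=(\Omega_1,\ldots,\Omega_d).
\end{equation}
The map $\Omega$ is positively homogeneous and $1$-Lipschitz for the maximum norms. It is unchanged if every entry of $u$ is repeated $q$ times: a chain of length $m$ can be lengthened by repeating its letters, and a chain of length $mq$ can be shortened by keeping the best letter from each group of $q$. In particular,
\begin{equation}\label{eq:constant}
  \Omega_k(v,\ldots,v)=\max_{i\in\I_k}v(i).
\end{equation}

The following theorem contains all the algebra that we need. We assume it throughout this section and prove it in Section \ref{sec:algebra}.

\begin{theorem}\label{th:chains}
  There are disjoint nonempty finite sets $\I_1,\ldots,\I_d$, a system of chains, a continuous map $\psi=(\psi_i)_{i\in\I}\colon G^0\to\R^\I$, and a constant $C>0$ with these three properties:
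  \begin{enumerate}[(i)]
  \item\label{it:ch1} For all $g,h,h'\in G^0$, $k\in\{1,\ldots,d\}$, and $i\in\I_k$, we have
  \[
    |\psi(hgh')-\psi(g)|\le C(1+\ell(h)+\ell(h'))\qquad\text{and}\qquad\psi_i(g)\le\omega_k(g)+C.
  \]
  The set $\I_d$ has one element, and the corresponding coordinate of $\psi$ is $\log|\det|$.
  \item\label{it:ch2} For all $m\ge1$, $g_1,\ldots,g_m\in G^0$, and $k\in\{1,\ldots,d\}$, we have
  \[
    \omega_k(g_1\cdots g_m)\le m\,\Omega_k(\psi(g_1),\ldots,\psi(g_m))+C\Bigl(m+\max_r\ell(g_r)\Bigr).
  \]
  \item\label{it:ch3} Let $m\ge2$ and let $\Delta\subseteq(G^0)^{m-1}$ be Zariski dense. Then there are a constant $K>0$, a finite set $F\subseteq\Delta$, and relatively compact open neighbourhoods $O_\eta\subseteq(G^0)^{m-1}$ of the points $\eta\in F$ with the following property. For all $g_1,\ldots,g_m\in G^0$ there is $\eta\in F$ such that, for every $(h_1,\ldots,h_{m-1})\in O_\eta$ and every $k$, the product $g=g_1h_1g_2\cdots h_{m-1}g_m$ satisfies
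  \[
    \Bigl|\psi(g)-\sum_{r=1}^m\psi(g_r)\Bigr|\le K\qquad\text{and}\qquad\omega_k(g)\ge m\,\Omega_k(\psi(g_1),\ldots,\psi(g_m))-K.
  \]
  \end{enumerate}
\end{theorem}

For example, if $G$ is the group of all invertible upper triangular $2\times2$ matrices, then one can take $\I_1=\{1,2\}$ and $\psi_i(g)=\log|g_{ii}|$, with $\cC_1$ the set of non-decreasing words. It is important that the constant $C$ in \eqref{it:ch2} does not depend on $m$.

\subsection{Gluing independent blocks}

Every coset of $G^0$ meets $\Gamma$. Choose a set $\Sigma\subseteq\Gamma\cup\{\Id\}$ of coset representatives which contains $\Id$. For $g\in G$, let $s(g)\in\Sigma$ represent $G^0g$ and put $\tilde g=gs(g)^{-1}\in G^0$. We extend $\psi$ to a continuous map on $G$ by setting $\psi(g)=\psi(\tilde g)$. If $h\in G^0$ and $g,h'\in G$, then
\[
  \widetilde{hgh'}=h\cdot\tilde g\cdot s(g)h's(gh')^{-1},
\]
and the last of the three factors is in $G^0$. After enlarging $C$, we therefore have
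\begin{equation}\label{eq:psi-lip}
  |\psi(hgh')-\psi(g)|\le C(1+\ell(h)+\ell(h'))\qquad\text{and}\qquad|\psi(g)|\le C(1+\ell(g))
\end{equation}
for all $h\in G^0$ and $g,h'\in G$.

\begin{lemma}\label{le:glue}
  For every $m\ge2$ there are $K>0$, $c\in(0,1]$, and an integer $L\ge1$ with the following property. Let $B_1,\ldots,B_m\subseteq G$ be Borel sets. Let $B$ be a Borel set containing every $g\in G$ for which there exist $g_r\in B_r$, $1\le r\le m$, such that both
  \begin{align}
    \Bigl|\psi(g)-\sum_{r=1}^m\psi(g_r)\Bigr|&\le K,\label{eq:glue1}\\
    |\omega(g)-m\,\Omega(\psi(g_1),\ldots,\psi(g_m))|&\le K+C\max_r\ell(g_r).\label{eq:glue2}
  \end{align}
  Then for all $n_1,\ldots,n_m\ge1$ we have
  \[
    \PP(Y_{n_1+\cdots+n_m+L}\in B)\ge c\prod_{r=1}^m\PP(Y_{n_r}\in B_r).
  \]
\end{lemma}

\begin{proof}
  For each $\mathbf s=(s_1,\ldots,s_{m-1})\in\Sigma^{m-1}$, the set $\Delta_{\mathbf s}=\prod_{r<m}(s_r\Gamma\cap G^0)$ is Zariski dense in $(G^0)^{m-1}$. Apply Theorem \ref{th:chains}\eqref{it:ch3} to each of these sets. This produces a finite number $Q$ of pairs $(\mathbf s,\eta)$, each with a neighbourhood $O_{\mathbf s,\eta}$ of $\eta$. For each pair write $\eta=(s_r\gamma_r)_{r<m}$ with $\gamma_r\in S^{q_r}$. Let $L$ be larger than all of the sums $q_1+\cdots+q_{m-1}$, and for each pair put $q_m=L-\sum_{r<m}q_r$.

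  Let $E_{\mathbf s,\eta}$ be the set of $(g_1,\ldots,g_m)\in G^m$ such that $s(g_r)=s_r$ for all $r<m$ and $\eta$ is a valid choice in Theorem \ref{th:chains}\eqref{it:ch3} for $(\tilde g_1,\ldots,\tilde g_m)$. These $Q$ sets are closed and cover $G^m$. Hence we may fix a pair $(\mathbf s,\eta)$ such that the product of the laws of $Y_{n_1},\ldots,Y_{n_m}$ gives the set
  \[
    E=E_{\mathbf s,\eta}\cap(B_1\times\cdots\times B_m)
  \]
  mass at least $Q^{-1}\prod_r\PP(Y_{n_r}\in B_r)$.

  Let $n=n_1+\cdots+n_m+L$ and split $Y_n=g_1z_1g_2z_2\cdots g_mz_m$ into independent consecutive blocks of lengths $n_1,q_1,\ldots,n_m,q_m$. Put $h_r=s_rz_r$ for $r<m$. Each $\gamma_r$ lies in the support of the law of $z_r$. So, for a large constant $R$, the event
  \[
    \{(h_1,\ldots,h_{m-1})\in O_{\mathbf s,\eta}\text{ and }\ell(z_m)\le R\}
  \]
  has probability at least some $c_0>0$, where $R$ and $c_0$ can be chosen to be the same for all $Q$ pairs. This event is independent of the event $\{(g_1,\ldots,g_m)\in E\}$. When both occur, we have
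  \[
    Y_n=g'\cdot s(g_m)z_m,\qquad\text{where }g'=\tilde g_1h_1\tilde g_2\cdots h_{m-1}\tilde g_m.
  \]
  Theorem \ref{th:chains}\eqref{it:ch3} gives \eqref{eq:glue1} and the lower estimate in \eqref{eq:glue2} for $g'$. The upper estimate follows, with a larger $K$, from Theorem \ref{th:chains}\eqref{it:ch2} applied to $\tilde g_1h_1,\ldots,\tilde g_{m-1}h_{m-1},\tilde g_m$ and from \eqref{eq:psi-lip}, because the numbers $\ell(h_r)$ are bounded. By \eqref{eq:omega-lip} and \eqref{eq:psi-lip}, the factor $s(g_m)z_m$ only changes the value of $K$ again. Thus $Y_n\in B$, and we may take $c=c_0/Q$.
\end{proof}

For the rest of this section we assume \eqref{eq:moment}. The first consequence of the lemma is a version of Cram\'er's theorem for $\psi$.

\begin{proposition}\label{pr:cramer}
  The limit
  \[
    \Lambda(t)=\lim_{n\to\infty}\frac1n\log\EE e^{\langle t,\psi(Y_n)\rangle}
  \]
  exists and is finite for all $t\in\R^\I$, and $\frac1n\psi(Y_n)$ satisfies a large deviation principle with the convex good rate function $\Lambda^*$. Furthermore, every accumulation point of the sets $\frac1n\psi(S^n)$ lies in the closure of $\{\Lambda^*<\infty\}$.
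\end{proposition}

\begin{proof}
  By \eqref{eq:psi-lip}, we have $|\psi(Y_n)|\le C(1+W_n)$. Hence $\frac1n\psi(Y_n)$ is exponentially tight, and the sequence defining $\Lambda(t)$ is bounded. Write $p_n(v,\eps)=\PP(|\frac1n\psi(Y_n)-v|<\eps)$, and let $K$, $c$, and $L$ be given by Lemma \ref{le:glue} for $m=2$. By that lemma,
  \begin{equation}\label{eq:super}
  \begin{split}
    \PP(|\psi(Y_{n+n'+L})-w-w'|&<\rho+\rho'+K)\\
    &\ge c\,\PP(|\psi(Y_n)-w|<\rho)\,\PP(|\psi(Y_{n'})-w'|<\rho')
  \end{split}
  \end{equation}
  for all $n,n'\ge1$, $w,w'\in\R^\I$, and $\rho,\rho'>0$. Fix $v\in\R^\I$, $\eps>0$, and $n\ge2(K+L|v|)/\eps$. Induction on $j$ gives
  \[
    \PP(|\psi(Y_{j(n+L)-L})-jnv|<j(n\eps+K))\ge(c\,p_n(v,\eps))^j.
  \]
  For large $N$, let $j=\lfloor N/(n+L)\rfloor$. Then $Y_N$ is obtained from $Y_{j(n+L)-L}$ by appending fewer than $n+2L$ independent factors. Choose $R$ such that $\PP(W_{n+2L}\le R)\ge\frac12$. By \eqref{eq:psi-lip}, with probability at least $\frac12(c\,p_n(v,\eps))^j$ we have
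  \[
    |\psi(Y_N)-Nv|\le j(n\eps+K+L|v|)+(n+L)|v|+C(1+R).
  \]
  The right side is less than $2N\eps$ for large $N$. Therefore
  \begin{equation}\label{eq:fekete}
    \liminf_{N\to\infty}\frac1N\log p_N(v,2\eps)\ge\frac1{n+L}\log(c\,p_n(v,\eps)).
  \end{equation}
  Taking the upper limit in $n$ and then letting $\eps\downarrow0$, we see that the two local rates of $\frac1n\psi(Y_n)$ agree. By Lemma \ref{le:standard}\eqref{it:st1}--\eqref{it:st2}, a large deviation principle holds with a good rate function. By \eqref{eq:super}, we have $p_{2n+L}(\frac12(v+v'),2\eps)\ge c\,p_n(v,\eps)p_n(v',\eps)$ for large $n$. The rate function is thus midpoint convex and, being lower semicontinuous, convex. Lemma \ref{le:standard}\eqref{it:st4} now shows that $\Lambda$ exists and that the rate function is $\Lambda^*$.

  If $v$ is an accumulation point of $\frac1n\psi(S^n)$, then the continuity of $\psi$ gives $p_n(v,\eps)>0$ for infinitely many $n$. The left side of \eqref{eq:fekete} is then finite. By the large deviation upper bound, $\Lambda^*$ is finite at some point within distance $2\eps$ of $v$.
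\end{proof}

\subsection{The rate function and the lower bound}

The \emph{cost} of a profile $u=(u_1,\ldots,u_m)$ is
\[
  \cE(u)=\frac1m\sum_{r=1}^m\Lambda^*(u_r).
\]
It is a convex function on the profiles of a given length, and it is unchanged if every entry of $u$ is repeated $q$ times. We define
\begin{equation}\label{eq:I-def}
  I(x)=\lim_{\eps\downarrow0}\inf\{\cE(u)\colon u\text{ is a profile of any length and }|\Omega(u)-\omega(x)|<\eps\}.
\end{equation}
The function $I$ is lower semicontinuous, and
\begin{equation}\label{eq:I-cost}
  I(\omega^{-1}(\Omega(u)))\le\cE(u)
\end{equation}
for every profile $u$.

\begin{proposition}\label{pr:lower}
  The sequence $Z_n=\frac1n\kappa(Y_n)$ satisfies \eqref{eq:lower} for every open set $O\subseteq\R^d$. The function $I$ is a good rate function and is infinite outside $\ap$.
\end{proposition}

\begin{proof}
  Let $u$ be a profile of finite cost and let $\eps>0$. By \eqref{eq:I-def}, the first claim will follow once we show that
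  \begin{equation}\label{eq:lower-goal}
    \liminf_{n\to\infty}\frac1n\log\PP(|\omega(Z_n)-\Omega(u)|\le(C+2)\eps)\ge-\cE(u).
  \end{equation}
  Repeating the entries of $u$ and using Lemma \ref{le:short}, we may assume that its length $m\ge2$ is so large that
  \begin{equation}\label{eq:m-large}
    \limsup_{n\to\infty}\frac1n\log\PP(W_{\lceil n/m\rceil}>\eps n)<-\cE(u).
  \end{equation}
  Let $K$, $c$, and $L$ be given by Lemma \ref{le:glue} for this $m$. For large $n$, write $n-L=n_1+\cdots+n_m$ with terms which differ by at most one, and put
  \[
    B_r=\{g\in G\colon|\tfrac mn\psi(g)-u_r|<\eps\text{ and }\ell(g)\le\eps n\}.
  \]
  We have $n_r/n\to1/m$, $n_r\le\lceil n/m\rceil$, and $\frac1m\Lambda^*(u_r)\le\cE(u)$. Proposition \ref{pr:cramer} and \eqref{eq:m-large} therefore give
  \[
    \liminf_{n\to\infty}\frac1n\log\PP(Y_{n_r}\in B_r)\ge-\frac1m\Lambda^*(u_r).
  \]
  If $g$ satisfies \eqref{eq:glue2} with $g_r\in B_r$, then $|\frac1n\omega(g)-\Omega(u)|\le\eps+C\eps+K/n$, since $\Omega$ is homogeneous and $1$-Lipschitz. Hence \eqref{eq:lower-goal} follows from Lemma \ref{le:glue}.

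  As $|Z_n|\le W_n/n$, the sequence $(Z_n)$ is exponentially tight, and $I$ is good by Lemma \ref{le:standard}\eqref{it:st2}. The last claim is \eqref{eq:lower} for $O=\R^d\setminus\ap$.
\end{proof}

\subsection{The upper bound}

Cancellation can move the Cartan vector of a product away from the value predicted by its profile. We will show that it still lies between the values given by two profiles: one records the product block by block, and the other is constant and records only the whole product.

For integers $n\ge m\ge1$, fix lengths $n_1,\ldots,n_m\in\{\lfloor n/m\rfloor,\lceil n/m\rceil\}$ with sum $n$. Given a sequence of $n$ elements of $G$ with product $g$, cut it into consecutive blocks of these lengths, so that $g=g_1\cdots g_m$. Put $s_0=\Id$ and $s_r=s(g_1\cdots g_r)$, and define
\begin{equation}\label{eq:empirical}
  \hat u=\Bigl(\frac mn\psi(s_{r-1}g_r)\Bigr)_{r=1}^m\qquad\text{and}\qquad\hat v=\frac1n\psi(g).
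\end{equation}
For a profile $u$ of length $m$ and a vector $v\in\R^\I$, let
\[
  \gamma(u,v)=\{\omega^{-1}(\Omega(\lambda u+(1-\lambda)(v,\ldots,v)))\colon0\le\lambda\le1\}.
\]
This is a compact connected subset of $\R^d$.

\begin{lemma}\label{le:sandwich}
  There is a constant $C_1$, independent of $m$, $n$, and the sequence, with the following property. If each of the numbers
  \[
    \frac{m+\max_r\ell(g_r)}n,\qquad|x-\tfrac1n\kappa(g)|,\qquad|u-\hat u|,\qquad|v-\hat v|
  \]
  is at most $\delta$, then $\gamma(u,v)$ $C_1\delta$-brackets $x$.
\end{lemma}

\begin{proof}
  The elements $a_r=s_{r-1}g_rs_r^{-1}$ lie in $G^0$, satisfy $\psi(a_r)=\psi(s_{r-1}g_r)$, and have product $\tilde g$. The differences $\ell(a_r)-\ell(g_r)$ and $\omega(\tilde g)-\omega(g)$ are bounded in terms of $\Sigma$ and $d$ alone. By Theorem \ref{th:chains}\eqref{it:ch1}--\eqref{it:ch2} and \eqref{eq:constant}, we have
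  \[
    \Omega_k(\hat v,\ldots,\hat v)-\frac Cn\le\frac1n\omega_k(\tilde g)\le\Omega_k(\hat u)+\frac Cn\Bigl(m+\max_r\ell(a_r)\Bigr)
  \]
  for all $k$. Since $\Omega$ is $1$-Lipschitz, the endpoints $\lambda=0$ and $\lambda=1$ of $\gamma(u,v)$ serve as $x^-$ and $x^+$. Moreover, $\Omega_d$ is linear because $\I_d$ has one element, and the multiplicativity of the determinant gives $\Omega_d(\hat u)=\Omega_d(\hat v,\ldots,\hat v)=\frac1n\omega_d(\tilde g)$. So $\omega_d$ stays within $\delta$ of $\frac1n\omega_d(\tilde g)$ on all of $\gamma(u,v)$.
\end{proof}

Applying \eqref{eq:empirical} to $X_1,\ldots,X_n$ gives random vectors $\hat u^{(n)}$ and $\hat v^{(n)}$. Proposition \ref{pr:cramer} governs the second of these, and the next lemma deals with the first.

\begin{lemma}\label{le:profile-upper}
  For fixed $m$, the sequence $(\hat u^{(n)})$ satisfies \eqref{eq:upper} for all closed sets, with the cost $\cE$ in place of $I$.
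\end{lemma}

\begin{proof}
  Let $s\in\Sigma\setminus\{\Id\}$, say $s\in S^q$. With some probability $p>0$ we have $Y_q=hs$ for an element $h\in G^0$ with $\ell(h)\le1$. On this event, $|\psi(Y_{q+n})-\psi(sX_{q+1}\cdots X_{q+n})|\le2C$ by \eqref{eq:psi-lip}. By independence,
  \[
    \EE e^{\langle t,\psi(sY_n)\rangle}\le p^{-1}e^{2C\sum_i|t(i)|}\,\EE e^{\langle t,\psi(Y_{q+n})\rangle}.
  \]
  Hence $\limsup_n\frac1n\log\EE e^{\langle t,\psi(sY_n)\rangle}\le\Lambda(t)$ for every $s\in\Sigma$. For $t=(t_1,\ldots,t_m)\in(\R^\I)^m$, the independence of the blocks gives
  \[
    \EE e^{n\langle t,\hat u^{(n)}\rangle}\le\EE\prod_{r=1}^m\sum_{s\in\Sigma}e^{m\langle t_r,\psi(sg_r)\rangle}=\prod_{r=1}^m\sum_{s\in\Sigma}\EE e^{m\langle t_r,\psi(sY_{n_r})\rangle}.
  \]
  The exponential growth rate of the right side is at most $\frac1m\sum_r\Lambda(mt_r)$, and the Legendre transform of this function of $t$ is $\cE$. The sequence $(\hat u^{(n)})$ is exponentially tight by \eqref{eq:psi-lip} and Lemma \ref{le:short}, so Lemma \ref{le:standard}\eqref{it:st3} applies.
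\end{proof}

\begin{proposition}\label{pr:upper}
  Let $R^-$ be the local rate of $Z_n=\frac1n\kappa(Y_n)$ defined in Section \ref{sec:prelim}. If $x\in\ap$ and $a=R^-(x)<\infty$, then $\{I\le a\}$ brackets $x$.
\end{proposition}

\begin{proof}
  Let $\delta>0$. By Lemma \ref{le:short}, we may choose $m$ such that the blocks $g_1,\ldots,g_m$ of $Y_n$ satisfy
  \[
    \limsup_{n\to\infty}\frac1n\log\PP\Bigl(m+\max_r\ell(g_r)>\delta n\Bigr)\le-a-\delta.
  \]
  By Lemma \ref{le:profile-upper} and Proposition \ref{pr:cramer}, the same bound holds for each of the events
  \[
    \dist(\hat u^{(n)},\{\cE\le a+\delta\})\ge\delta\qquad\text{and}\qquad\dist(\hat v^{(n)},\{\Lambda^*\le a+\delta\})\ge\delta,
  \]
  where in the first event we consider profiles of length $m$. On the other hand,
  \[
    \limsup_{n\to\infty}\frac1n\log\PP(|Z_n-x|<\delta)\ge-a.
  \]
  So for some large $n$ there is an outcome for which $|Z_n-x|<\delta$ and none of the three events above occurs. For this outcome, choose $u$ and $v$ within distance $\delta$ of $\hat u^{(n)}$ and $\hat v^{(n)}$ such that $\cE(u)\le a+\delta$ and $\Lambda^*(v)\le a+\delta$. The convexity of $\cE$ and \eqref{eq:I-cost} give $\gamma(u,v)\subseteq\{I\le a+\delta\}$. By Lemma \ref{le:sandwich}, the compact set $\{I\le a+\delta\}$ therefore $C_1\delta$-brackets $x$. Letting $\delta\downarrow0$ and using Lemma \ref{le:bracket}\eqref{it:br1} completes the proof.
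\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ldp}]
  Clause \eqref{it:ldp1} and the stated properties of $I$ are Proposition \ref{pr:lower}. Let $Z\subseteq\ap$ be closed, and suppose that $Z$ is increasing, or decreasing, or the preimage of a closed set under $\Phi_f$. If $x\in Z$ and $R^-(x)<\infty$, then Proposition \ref{pr:upper} and Lemma \ref{le:bracket}\eqref{it:br2} show that $\{I\le R^-(x)\}$ meets $Z$. Hence $\inf_ZI\le\inf_ZR^-$, and \eqref{eq:upper} follows from Lemma \ref{le:standard}\eqref{it:st1}. This proves \eqref{it:ldp2} and the upper bound in \eqref{it:ldp3}.

  The lower bound in \eqref{it:ldp3} follows from \eqref{it:ldp1} and the continuity of $\Phi_f$. The sublevel sets of the rate function in \eqref{it:ldp3} are the compact sets $\Phi_f(\{I\le a\})$. For the norm, take $f(x)=x_1$ and project to the first coordinate. If $d\le2$, then for this $f$ the map $\Phi_f$ is the restriction of an injective linear map. Every closed subset of $\ap$ is then the preimage of a closed set, and \eqref{it:ldp4} follows.
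\end{proof}

\subsection{Behaviour of the joint spectrum}

The same two profiles give the deterministic result.

\begin{proof}[Proof of Theorem \ref{th:spectrum}]
  Choose a probability measure $\mu$ with support $S$. It satisfies \eqref{eq:moment}. Let $J$ be the closure of $\{I<\infty\}$, which is nonempty by \eqref{eq:I-cost}. If $I(x)<\infty$, then Proposition \ref{pr:lower} shows that every neighbourhood of $x$ meets $\frac1n\kappa(S^n)$ for all large $n$. These sets lie in the ball of radius $\ell_S=\max_{g\in S}\ell(g)$ about the origin. Hence $J$ is compact, and \eqref{it:sp1} follows by covering $J$ with finitely many small balls.

  Let $x$ be an accumulation point of $\frac1n\kappa(S^n)$. We claim that $J$ brackets $x$. Along a subsequence of the integers $n$, choose sequences of $n$ elements of $S$ whose products $g^{(n)}$ satisfy $\frac1n\kappa(g^{(n)})\to x$. Fix $m$. The associated vectors \eqref{eq:empirical} are bounded by \eqref{eq:psi-lip}, so we may assume that they converge to a profile $u$ and a vector $v$. Every element of $\Sigma\setminus\{\Id\}$ is a product of a bounded number of elements of $S$. Therefore $u_1,\ldots,u_m$ and $v$ are accumulation points of the sets $\frac1N\psi(S^N)$. By Proposition \ref{pr:cramer}, they lie in the closure of the convex set $\{\Lambda^*<\infty\}$. Each profile $\lambda u+(1-\lambda)(v,\ldots,v)$ is thus a limit of profiles of finite cost, and \eqref{eq:I-cost} gives $\gamma(u,v)\subseteq J$. For large $n$ in the subsequence, Lemma \ref{le:sandwich} applies with $\delta=(\ell_S+1)/m$. Letting $m\to\infty$ and using Lemma \ref{le:bracket}\eqref{it:br1} proves the claim.

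  Lemma \ref{le:bracket}\eqref{it:br2} now gives \eqref{it:sp2}, and shows that $\Phi_f(x)\in\Phi_f(J)$ for every accumulation point $x$. By compactness, every neighbourhood of $\Phi_f(J)$ contains $\Phi_f(\frac1n\kappa(S^n))$ for all large $n$. Together with \eqref{it:sp1} and the uniform continuity of $\Phi_f$ on bounded sets, this proves \eqref{it:sp3}. Clause \eqref{it:sp4} is the case $f(x)=x_1$.
\end{proof}

\section{Algebraic arguments: Proof of Theorem \ref{th:chains}} \label{sec:algebra}

\subsection{Simple quotients and chains}

For $k\in\{1,\ldots,d\}$, let $\cA_k$ be the complex linear span of $\{g^{\wedge k}\colon g\in G^0\}$. It is a unital algebra of operators on $\wedge^k\C^d$, and we equip it with the operator norm. A product of subspaces of $\cA_k$ will mean the linear span of the products of their elements. The radical $\cR_k$ of $\cA_k$ is a nilpotent two-sided ideal. Fix $D$ such that $\cR_k^D=\{0\}$ for all $k$, and write $\cR_k^0=\cA_k$. By Wedderburn's structure theorem and principal theorem \cite[\S 3.5 and \S 11.6]{Pierce}, there is a direct sum decomposition of vector spaces
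\begin{equation}\label{eq:wedderburn}
  \cA_k=\cR_k\oplus\bigoplus_{i\in\I_k}\cS_i,
\end{equation}
in which each $\cS_i$ is a subalgebra isomorphic to a full matrix algebra and $\cS_i\cS_j=\{0\}$ for $i\ne j$. We take the index sets $\I_k$ to be disjoint. Let $e_i$ be the unit of $\cS_i$, and let $\pi_i\colon\cA_k\to\cS_i$ be the projection given by \eqref{eq:wedderburn}. It is a surjective algebra homomorphism. For $g\in G^0$ and $i\in\I_k$, we abbreviate $\pi_i(g^{\wedge k})$ to $\pi_i(g)$ and define
\[
  \psi_i(g)=\log\|\pi_i(g)\|.
\]
This is finite because $\pi_i(g)\pi_i(g^{-1})=e_i\ne0$.

For $i\in\I_k$, let $\cJ_i=\cA_k\cS_i\cA_k$ be the ideal generated by $\cS_i$, and define
\[
  \cC_k=\{i_1\cdots i_m\colon m\ge1,\ i_r\in\I_k,\text{ and }\cJ_{i_1}\cdots\cJ_{i_m}\ne\{0\}\}.
\]
Each $\cJ_i$ is nonzero and satisfies $\cJ_i^2=\cJ_i$, and removing a factor from a product of ideals can only enlarge the product. The sets $\cC_k$ therefore form a system of chains.

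\subsection{Two multiplicativity results}

The first result replaces complete reducibility. The difficulty is that the components of the factors in the radical may be much larger than their simple components, and could cancel the contribution of a chain. We avoid this by choosing connecting elements as deep in the radical as possible.

\begin{proposition}\label{pr:chain}
  For every $i_1\cdots i_m\in\cC_k$ with $m\ge2$ there is $c>0$ such that
  \[
    \max\{\|a_1b_1a_2\cdots b_{m-1}a_m\|\colon b_r\in\cA_k,\ \|b_r\|\le1\}\ge c\prod_{r=1}^m\|\pi_{i_r}(a_r)\|
  \]
  for all $a_1,\ldots,a_m\in\cA_k$.
\end{proposition}

\begin{proof}
  We omit the subscript $k$. Consider the tuples $(q_0,\ldots,q_m)$ of non-negative integers for which
  \begin{equation}\label{eq:deep}
    \cR^{q_0}\cS_{i_1}\cR^{q_1}\cS_{i_2}\cdots\cS_{i_m}\cR^{q_m}\ne\{0\}.
  \end{equation}
  The zero tuple is one of them by the definition of $\cC$, and each of them has sum less than $D$. Fix one with the largest sum, and let $c_r\in\cR^{q_r}$ for $0\le r\le m$. If $\rho_r$ is the component of $a_r$ in $\cR$, then
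  \[
    e_{i_r}a_re_{i_r}c_r=\pi_{i_r}(a_r)c_r+e_{i_r}\rho_re_{i_r}c_r.
  \]
  The first term on the right lies in $\cS_{i_r}\cR^{q_r}$ and the second lies in $\cS_{i_r}\cR^{q_r+1}$. Multiply these identities in order, with $c_0$ on the left. By maximality, every resulting term which involves some $\rho_r$ vanishes, and so
  \begin{equation}\label{eq:factor}
    c_0(e_{i_1}a_1e_{i_1})c_1\cdots(e_{i_m}a_me_{i_m})c_m=c_0\pi_{i_1}(a_1)c_1\cdots\pi_{i_m}(a_m)c_m.
  \end{equation}

  For $y_r\in\cS_{i_r}$, put
  \[
    \Theta(y_1,\ldots,y_m)=\max\{\|c_0y_1c_1\cdots y_mc_m\|\colon c_r\in\cR^{q_r},\ \|c_r\|\le1\}.
  \]
  If every $y_r$ is nonzero, then $\cS_{i_r}y_r\cS_{i_r}=\cS_{i_r}$ by simplicity. Since the powers of $\cR$ are ideals, the space $\cR^{q_0}y_1\cR^{q_1}\cdots y_m\cR^{q_m}$ then contains the nonzero space \eqref{eq:deep}, and hence $\Theta(y_1,\ldots,y_m)>0$. The function $\Theta$ is continuous and positively homogeneous in each variable. By compactness, there is $c'>0$ such that $\Theta(y_1,\ldots,y_m)\ge c'\prod_r\|y_r\|$.

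  We may thus choose $c_r\in\cR^{q_r}$ of norm at most one so that the right side of \eqref{eq:factor} has norm at least $c'\prod_r\|\pi_{i_r}(a_r)\|$. The norm of the left side is at most $\prod_r\|e_{i_r}\|^2$ times the maximum in the statement. The proposition follows.
\end{proof}

The second result turns connecting elements of the algebras into connecting elements of the group which work for all exterior powers at once. Its proof is the irreducibility and compactness argument of \cite[Proposition 6.2]{KM} and \cite{BM}, applied to multilinear maps. Fix $m\ge2$, and let $E_k$ be the space of multilinear maps $\cA_k^{m-1}\to\cA_k$ with the operator norm. For $T\in E_k$ and $h=(h_1,\ldots,h_{m-1})\in(G^0)^{m-1}$, write $T[h]=T(h_1^{\wedge k},\ldots,h_{m-1}^{\wedge k})$.

\begin{proposition}\label{pr:generic}
  Let $k_1,\ldots,k_p\in\{1,\ldots,d\}$ and let $\Delta\subseteq(G^0)^{m-1}$ be Zariski dense. There are $c>0$, a finite set $F\subseteq\Delta$, and relatively compact open neighbourhoods $O_\eta\subseteq(G^0)^{m-1}$ of the points $\eta\in F$ with the following property. For every $(T_j)_{j=1}^p\in\prod_jE_{k_j}$ there is $\eta\in F$ such that
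  \[
    \|T_j[h]\|\ge c\|T_j\|
  \]
  for all $h\in O_\eta$ and all $j\in\{1,\ldots,p\}$.
\end{proposition}

\begin{proof}
  By homogeneity, it suffices to consider tuples $\mathbf T=(T_j)$ in the product $\mathbb S$ of the unit spheres of the spaces $E_{k_j}$. The operators $g^{\wedge k}$ with $g\in G^0$ span $\cA_k$, so each of the Zariski open sets $\{h\colon T_j[h]\ne0\}$ is nonempty. As $(G^0)^{m-1}$ is an irreducible variety, their intersection is nonempty and Zariski open, and so contains a point $\eta(\mathbf T)\in\Delta$. By continuity, there are an open neighbourhood $N(\mathbf T)$ of $\mathbf T$ in $\mathbb S$, a relatively compact open neighbourhood $O(\mathbf T)$ of $\eta(\mathbf T)$, and $c(\mathbf T)>0$ such that $\|T_j'[h]\|\ge c(\mathbf T)$ for all $(T_j')\in N(\mathbf T)$, all $h\in O(\mathbf T)$, and all $j$.

  Cover the compact set $\mathbb S$ by finitely many of the sets $N(\mathbf T)$. Let $F$ consist of the corresponding points $\eta(\mathbf T)$, and let $c$ be the least of the corresponding constants. For $\eta\in F$, let $O_\eta$ be the intersection of the chosen sets $O(\mathbf T)$ with $\eta(\mathbf T)=\eta$.
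\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{th:chains}]
  Let $i\in\I_k$. Since $\pi_i$ is a linear map, there is a constant $C_0$ such that
  \[
    \psi_i(g)\le\omega_k(g)+C_0\le d\,\ell(g)+C_0
  \]
  for all $g\in G^0$. Since $\pi_i$ is multiplicative, $\psi_i$ is subadditive. Applying subadditivity to $hgh'$ and to $g=h^{-1}(hgh')h'^{-1}$, we get
  \[
    |\psi_i(hgh')-\psi_i(g)|\le2C_0+d(\ell(h)+\ell(h')).
  \]
  For $k=d$ we have $\cA_d=\C$, and the only projection is the identity. This proves \eqref{it:ch1}. It also shows that $|\psi(g)|$ is at most a constant multiple of $1+\ell(g)$.

  To prove \eqref{it:ch2}, write $g_r^{\wedge k}=\rho_r+\sum_{i\in\I_k}\pi_i(g_r)$ with $\rho_r\in\cR_k$. By the preceding estimates and the linearity of the projection to $\cR_k$, there is a constant $C_2$, independent of $m$, such that
  \begin{equation}\label{eq:radical}
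    \|\rho_r\|\le\exp\bigl(\psi_i(g_r)+C_2(1+\ell(g_r))\bigr)\qquad\text{for every }i\in\I_k.
  \end{equation}
  Expand $(g_1\cdots g_m)^{\wedge k}$ into $(1+\#\I_k)^m$ terms, and consider a nonzero term. Fewer than $D$ of its factors are of the form $\rho_r$. Its other factors have the form $\pi_{i_r}(g_r)$, and if there are any, then their indices, read in order, form a word in $\cC_k$. By repeating neighbouring letters, we can assign indices $i_r$ to the remaining positions in such a way that $i_1\cdots i_m\in\cC_k$. If all of the factors lie in the radical, we use a constant word instead. By \eqref{eq:radical}, the logarithm of the norm of the term is at most
  \[
    \sum_{r=1}^m\psi_{i_r}(g_r)+DC_2\Bigl(1+\max_r\ell(g_r)\Bigr).
  \]
  The sum here is at most $m\,\Omega_k(\psi(g_1),\ldots,\psi(g_m))$. Adding up the terms increases this bound by at most $m\log(1+\#\I_k)$, and \eqref{it:ch2} follows.

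  For \eqref{it:ch3}, fix $m\ge2$ and let $g_1,\ldots,g_m\in G^0$. For each $k$ and each $i\in\I_k$, define $T_k,U_i\in E_k$ by
  \[
    T_k(b_1,\ldots,b_{m-1})=g_1^{\wedge k}b_1g_2^{\wedge k}\cdots b_{m-1}g_m^{\wedge k}\qquad\text{and}\qquad U_i=\pi_i\circ T_k.
  \]
  There are finitely many chains of length $m$. By Proposition \ref{pr:chain}, there is therefore a constant $K_0$, independent of $g_1,\ldots,g_m$, such that
  \begin{equation}\label{eq:T-large}
    \log\|T_k\|\ge m\,\Omega_k(\psi(g_1),\ldots,\psi(g_m))-K_0.
  \end{equation}
  If $y_1,\ldots,y_m$ are nonzero elements of the full matrix algebra $\cS_i$, then $y_1\cS_iy_2\cdots\cS_iy_m\ne\{0\}$. We restrict $U_i$ to $\cS_i^{m-1}$ and use homogeneity and compactness in the variables $y_r=\pi_i(g_r)$. After enlarging $K_0$, this gives
  \begin{equation}\label{eq:U-large}
    \log\|U_i\|\ge\sum_{r=1}^m\psi_i(g_r)-K_0.
  \end{equation}

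  Apply Proposition \ref{pr:generic} to $\Delta$ and to the list of spaces in which the $d+\#\I$ maps $T_k$ and $U_i$ lie. The resulting $c$, $F$, and $O_\eta$ do not depend on $g_1,\ldots,g_m$. Let $\eta\in F$ be the point associated with our maps, let $h\in O_\eta$, and put $g=g_1h_1\cdots h_{m-1}g_m$. Then $T_k[h]=g^{\wedge k}$ and $U_i[h]=\pi_i(g)$. Hence \eqref{eq:T-large} and \eqref{eq:U-large} give
  \begin{align*}
    \omega_k(g)&\ge m\,\Omega_k(\psi(g_1),\ldots,\psi(g_m))-K_0+\log c,\\
    \psi_i(g)&\ge\sum_{r=1}^m\psi_i(g_r)-K_0+\log c
  \end{align*}
  for all $k$ and $i$ simultaneously. Finally, subadditivity gives $\psi_i(g)\le\sum_r\psi_i(g_r)+\sum_r\psi_i(h_r)$, and the last sum is bounded because the finitely many sets $O_\eta$ are relatively compact. This proves \eqref{it:ch3}, and with it Theorems \ref{th:ldp} and \ref{th:spectrum}.
\end{proof}

\end{document}
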